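\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Large overturning and maximal Rayleigh-Taylor breakdown\\ for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a periodic interface between two fluids of equal viscosity in a porous medium. It is known that a stable graph can turn slightly past the vertical. We determine how badly the Rayleigh-Taylor condition can fail afterwards. We construct an analytic graph whose evolution stays analytic and embedded for $0\le t<T$. As $t\to T$, the distribution of the negative part of its Rayleigh-Taylor function approaches every distribution that a periodic curve can have. In particular, the condition can fail on nearly all of the interface, and nearly half of the interface can lie almost upside down. The tangent angle comes arbitrarily close to $2\pi$.
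\end{abstract}

\section{Introduction}

Two incompressible fluids with the same viscosity and constant densities $\rho^1<\rho^2$ fill a planar porous medium. With viscosity, permeability and gravity equal to one, their motion obeys
$$
\rho_t+{\bf v}\cdot\nabla\rho=0,\qquad \nabla\cdot{\bf v}=0,\qquad {\bf v}=-\nabla p-(0,\rho).
$$
The fluids are separated by a curve $z(\al,t)$ with $z(\al+2\pi,t)=z(\al,t)+(2\pi,0)$, and the heavier one occupies the lower component. We rescale time so that $\rho^2-\rho^1=2$. A prime denotes $\pa_\al$, and $\Delta f=f(\al)-f(\be)$. The contour equation is then (see \cite{Annals})
\begin{equation}\label{muskat}
z_t=\cN(z):=PV\int_\R K(\Delta z)\,\Delta z'\,d\be,\qquad K(\xi)=\frac1\pi\frac{\xi_1}{\xi_1^2+\xi_2^2}.
\end{equation}
Its right side is the Birkhoff-Rott velocity plus a tangential term, $\cN(z)=BR(z)+v[z]z'$, where
$$
BR(z)=-PV\int_\R K(\Delta z)\,z'(\be)\,d\be,\qquad v[z]=PV\int_\R K(\Delta z)\,d\be .
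$$
The principal part of the linearized equation is
$$
w_t=v[z]\,w'-\sigma[z]\,\Lambda w,\qquad \sigma[z]=\frac{z_1'}{(z_1')^2+(z_2')^2},
$$
where $\Lambda=H\pa_\al$ and $H$ is the Hilbert transform. The Rayleigh-Taylor (R-T) condition is $(\rho^2-\rho^1)z_1'>0$. Writing $z'=|z'|(\cos\vt,\sin\vt)$, the R-T function per unit length and unit density jump is $\cos\vt$. It equals $-1$ where the heavy fluid lies flat on top of the light one.

1. Under the R-T condition the problem is locally well posed, and with the opposite sign it is ill posed \cite{CG}. Graphs with $(\sup f')(\sup(-f'))<1$ give global solutions \cite{Cameron}. Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{PNAS,Annals} found an open set of stable data in $H^4$ for which $z_1'$ becomes negative on an interval. Some of the solutions that turn later lose regularity \cite{PNAS,Breakdown}, while others return to the stable regime \cite{CGZ}. Turning also occurs in inhomogeneous media \cite{BCG,GG} and for Stokes flow \cite{Stokes}.

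2. These proofs of turning follow a curve with a vertical tangent for a short time. They show that $\cos\vt$ becomes negative, but say nothing about large values of $\vt$. Weak solutions with a mixing zone can be started from a turned interface \cite{CFM}. We know of no earlier work that determines how far a classical solution starting from a graph can enter the unstable regime. That is the question studied here.

Our proof uses several known ideas. The moving complex contours and their generalized R-T function come from \cite{PNAS,Breakdown}. The building block is the explicit solution of Jacquard and S\'eguier \cite{JS,Howison}, which we tilt. The linear estimate is a solvability argument in the manner of Nirenberg and Treves \cite{NT}, and Newton's method on shrinking complex domains is used as in \cite{Nirenberg}. Nesting oscillations at separated scales is borrowed from convex integration (see \cite{Sz}), although here every stage is an exact analytic solution.

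\section{Maximal Rayleigh-Taylor breakdown for Muskat}

For a solution that starts as a graph, we take $\vt$ continuous in $(\al,t)$ with $|\vt(\al,0)|<\pi/2$. Let $\mu_t$ be the distribution of $\max(-\cos\vt(\cdot,t),0)$ with respect to normalized arclength on one period. Every periodic curve has $\int\cos\vt\,ds=2\pi>0$. Hence $\mu_t$ belongs to the weakly closed set
$$
\cM=\Big\{\mu\ \mbox{a probability measure on }[0,1]:\ \mu(\{0\})\ge\int_0^1 s\,d\mu(s)\Big\}.
$$
The main result says that the dynamics imposes no other restriction.

\begin{thm}\label{main}
There exist $T>0$ and a periodic solution $z$ of \eqref{muskat} on $[0,T)$ with the following properties.
\begin{itemize}
\item The initial curve is an analytic graph: $z_1'(\al,0)>0$.
\item On each compact subinterval of $[0,T)$, $z$ is analytic in a strip and satisfies the arc-chord condition.
\item For every $\mu\in\cM$ there are times $t_n\to T$ such that $\mu_{t_n}\to\mu$ weakly and
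$$\liminf_{n\to\infty}\ \max_\al\vt(\al,t_n)\ge2\pi.$$
\end{itemize}
The time $T$ can be taken arbitrarily small, and the initial curve arbitrarily close in $H^4$ to the turning curve of \cite{PNAS,Annals}.
\end{thm}

Take $\mu=(s\delta_0+\delta_s)/(1+s)$ and let $s\downarrow\kappa$. We obtain, for every $0\le\kappa<1$,
$$
\limsup_{t\to T}\ \frac{\mbox{length of }\{\cos\vt(\cdot,t)<-\kappa\}}{\mbox{length of the interface}}=\frac1{1+\kappa},
$$
and no periodic curve exceeds this value.

The theorem has limits. The large angles occur at small scales, and unlike in \cite{PNAS} we do not obtain an open set of data. The set $\cM$ is optimal, but we do not know whether the angle $2\pi$ is.

We prove the theorem in five steps. The third states Theorem \ref{insert}, which is proved in Sections 3 and 4.

\medskip
1. First, we define the class of solutions to be used. Given a smooth periodic function $h(x,t)\ge0$, put
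$$
\Omega(t)=\{\ze\in\C:|\Im\ze|\le h(\Re\ze,t)\},\qquad\Gamma(t)=\{x+ih(x,t):x\in\R\}.
$$
Let $z$ be holomorphic near $\Omega(t)$ and real on $\R$. With $z_\pm=z_1\pm iz_2$, the complex arc-chord condition is
\begin{equation}\label{ac}
|z_\pm(\ze)-z_\pm(\eta)|\ge c|\ze-\eta|,\qquad\ze,\eta\in\Omega(t).
\end{equation}
By compactness it persists in a neighborhood of $\Omega(t)$. The functions $\cN(z)$, $v[z]$ and $\sigma[z]$ then extend holomorphically. By Cauchy's theorem, their integrals at $\ze$ may be taken along any smooth periodic graph through $\ze$ in the domain. From now on $\Delta f=f(\ze)-f(\eta)$.

For a parameterization $\Phi(x,t)$ of $\Gamma(t)$ from left to right, define real functions $V$, $S$ and $\dot S$ by
\begin{equation}\label{VS}
V-iS=\frac{(v-i\sigma)\circ\Phi+\Phi_t}{\Phi_x},\qquad \dot S=S_t-VS_x .
\end{equation}
A change of parameter multiplies $S$ by a positive function and preserves the vector field $\pa_t-V\pa_x$. For $\Phi=x+ih$ we have
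\begin{equation}\label{S}
(1+h_x^2)S=\Re\sigma-\Im v-h_t+h_x(\Re v+\Im\sigma).
\end{equation}

We call $(z,h,I)$ \emph{admissible} on $[0,T]$ if the following hold.
\begin{itemize}
\item $z$ is a periodic solution of \eqref{muskat} with $z_1'(\al,0)>0$. Near $\{(\ze,t):\ze\in\Omega(t)\}$ it is smooth in $t$ and holomorphic in $\ze$, and it satisfies \eqref{ac}.
\item $\dot S>0$ wherever $S=0$.
\item $I\subset\T$ is open, and $h=0$ on $I\times[T',T]$ for some $T'<T$. We call $I$ the \emph{free set}.
\end{itemize}
The second condition does not depend on $\Phi$. It lets the generalized R-T function $S$ change sign, but in one direction only.

\medskip
2. Second, we show that the known turning solution is admissible. We use the following result (\cite[Section 2, steps 3 and 4]{PNAS}, proved in \cite[Section 5]{Annals}). There is a periodic solution of \eqref{muskat} for small $|t|$, holomorphic in a fixed strip and satisfying the arc-chord condition, such that
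$$
z_1'(\al,0)>0\ \ (\al\notin2\pi\Z),\qquad z_1'(0,0)=0,\qquad z_2'(0,0)>0,\qquad \pa_tz_1'(0,0)<0 .
$$
Condition \eqref{ac} holds in a thinner strip.

Let $\al_0(t)$ solve $\frac{d}{dt}\al_0=-v(\al_0,t)$ with $\al_0(0)=0$. Put $y=x-\al_0(t)\in[-\pi,\pi]$ and $s=\sin^2(y/2)$. Taylor's formula gives $\sigma\le Cs-c_0t$ for small $t\ge0$, with $c_0>0$. So if $h(x,t)=k(y,t)$ with $k$ and $k_y$ small, \eqref{S} yields
\begin{equation}\label{base}
(1+h_x^2)S\le C_0s-c_0t-k_t+C_0\big(\sqrt s\,|k_y|+k\big).
\end{equation}
We choose
$$
k=(t+\ep)(4C_0s+\ep)\big(1-\chi_1(y/\sqrt\ep)\,\chi_2(t)\big).
$$
Here $0\le\chi_j\le1$ are smooth, $\chi_1=1$ on $[-1,1]$, $\supp\chi_1\subset[-2,2]$, $\chi_2=0$ for $t\le T/3$ and $\chi_2=1$ for $t\ge2T/3$.

Off the support of $\chi_1\chi_2$ we have $k_t=4C_0s+\ep$ and $\sqrt s|k_y|+k\le2(T+\ep)k_t$. On that support, every term on the right of \eqref{base} is $O(\ep)$ except $-c_0t\le-c_0T/3$. Taking first $T$ and then $\ep$ small, we get $S<0$ for $0\le t\le T$.

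By continuity, $S<0$ and $h\ge0$ on $[-t_0,T]$ for small $t_0>0$, and the curve at time $-t_0$ is a graph. Let $I=\{|x-\al_0(T)|<\sqrt\ep/2\}$. After shifting time we have an admissible triple, with $\pi/2<\vt<\pi$ on $I$ at the final time.

\medskip
3. Third, fingers of any amplitude can be inserted into the unstable part of the free set. Their profile is
$$F_a(y)=\arsinh(a\cos y),$$
whose slope ranges over $[-a,a]$.

\begin{thm}\label{insert}
Let $(z^0,h^0,I^0)$ be admissible. Let $I$ be open with closure in $\{\al\in I^0:\sigma[z^0](\al,T)<0\}$, let $0\le a\in C_c^\infty(I)$, and let $\ep>0$. For every large integer $1/\la$ there is an admissible triple $(z^\la,h^\la,I)$ with $h^\la\ge h^0$, and with $h^\la>0$ for $t\le T-\ep$. As $\la\to0$:
\begin{itemize}
\item $z^\la\to z^0$ uniformly for $\ze\in\Omega^0(t)$, $0\le t\le T$, and each $\al$-derivative converges uniformly on $\R\times[0,T-\ep]$.
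\item At time $T$, uniformly in $\al$,
\begin{equation}\label{angle}
\vt^\la=\vt^0+\arctan F'_{a(\al)}(\al/\la)+o(1),\qquad
|\pa_\al z^\la|=|\pa_\al z^0|\sqrt{1+F'_{a(\al)}(\al/\la)^2}+o(1).
\end{equation}
\end{itemize}
\end{thm}

\medskip
4. Fourth, we approximate a given measure at time $T$. It suffices to treat
\begin{equation}\label{atomic}
\mu=p_0\delta_0+\sum_{i=1}^kp_i\delta_{\kappa_i},\qquad0<\kappa_i<1,\quad p_i>0,\quad p_0=\sum_{i=1}^k\kappa_ip_i .
\end{equation}
These measures are dense in $\cM$. Indeed, we can push the mass of any $\mu\in\cM$ to the left onto a fine grid, and then move the excess mass at $0$ to a small $\kappa>0$.

Let $(z^0,h^0,I^0)$ be admissible, with $|\vt^0(\cdot,T)-\pi|<\pi/2$ somewhere in $I^0$. Call an admissible $(z,h,I)$ an \emph{$\ep$-refinement} of it if
\begin{itemize}
\item $h\ge h^0$, and $|z-z^0|<\ep$ on $\Omega^0(t)$ for all $t$;
\item for $t\le T-\ep$ we have $h>0$, and $|\pa_\al^j(z-z^0)|<\ep$ on $\R$ for $j\le4$.
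\end{itemize}
Applying Theorem \ref{insert} with $\la$ small, to $z^0$ or to an $\ep$-refinement, gives an $\ep$-refinement. In the rest of this step all quantities are evaluated at time $T$.

By \eqref{angle} and the intermediate value theorem, one insertion near an unstable free point produces a free point whose angle differs by any prescribed amount in $(-\pi/2,\pi/2)$. Let $\be>0$ be small. After two insertions we have a free interval on which $3\pi/2-2\be<\vt<3\pi/2$. There we insert a third time, with $a=A\chi$, where $\chi$ is a bump function.

One period of the graph of $F_a$ has length at least $4\arsinh a$. Its ascending and descending parts have equal length, and the part where $|F_a'|\le\cot\be$ has length at most $2\pi/\sin\be$. Take $A$ large and then $\la$ small. By \eqref{angle}, each of the sets
$$
G=\{\al\in I:|\vt-\pi|<4\be\},\qquad\{\al\in I:|\vt-2\pi|<4\be\}
$$
then carries a fraction of the total length as close to $1/2$ as we wish.

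Fix a small $\ep'>0$. Consider $\ep$-refinements whose free set is a disjoint union of open sets $G_1,\dots,G_k$. Let $L_i$ be the length of the curve over $G_i$, let $L_0$ be the remaining length, and let $X_i=-\int_{G_i}\cos\vt\,ds$. Denote by $\mathcal A$ the class of those for which
$$
|\vt-\pi|<\arccos\kappa_i\ \mbox{ on }G_i,\qquad\Big|\frac{X_i}{L_0}-\frac{\kappa_ip_i}{p_0}\Big|<\ep',\qquad\max\vt>2\pi-\ep'.
$$
This class is not empty: take $\be$ small and cut $G$ into pieces with $X_i$ proportional to $\kappa_ip_i$. On $\mathcal A$ we have $\kappa_i\le\kappa_iL_i/X_i\le1$. We claim that
\begin{equation}\label{sup}
\sup_{\mathcal A}\ \sum_{i=1}^k\frac{\kappa_iL_i}{X_i}=k .
\end{equation}

If not, there is $d>0$ such that every member of $\mathcal A$ has $X_i\ge(\kappa_i+2d)L_i$ for some $i$. The part of $G_i$ where $-\cos\vt>\kappa_i+d$ then has length at least $dL_i$. Insert with $0\le a\le d/2$ supported in that part and equal to $d/2$ on half of its length. As the new free set take $\bigcup_jG_j'$, with $G'_j\Subset G_j$. The angle moves by at most $d/2+o(1)$ on $\supp a$, and by $o(1)$ elsewhere. In the limit $\la\to0$, followed by $G_j'\uparrow G_j$, the numbers $L_0$, all the $X_j$, and the $L_j$ with $j\ne i$ are unchanged. By \eqref{angle}, $L_i$ is multiplied by at least $1+c(d)$, with $c(d)>0$. So we stay in $\mathcal A$ and increase the sum by a fixed amount. This is impossible near the supremum, which proves \eqref{sup}.

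Take a member of $\mathcal A$ whose sum is close to $k$. On $G_i$, the positive function $-\cos\vt-\kappa_i$ has small average, and $L_i/L_0$ is close to $p_i/p_0$. On the rest of the curve,
$$\int\cos\vt\,ds=2\pi+\sum_iX_i\ge(1-k\ep')L_0,$$
so $\cos\vt>0$ on almost all of it. Since $\ep'$ is arbitrary, there are $\ep$-refinements with $\mu_T$ arbitrarily close to $\mu$ and with $\max\vt>2\pi-\ep'$. They have free points with $|\vt-\pi|<\pi/2$, so they can be refined again.

\medskip
5. Fifth, we pass to the limit. Fix a metric for weak convergence, and a sequence $\mu^{(n)}$ of measures \eqref{atomic} all of whose tails are dense in $\cM$. Starting from step 2, choose $z^n$ to be an $\ep_n$-refinement of $z^{n-1}$ such that
\begin{equation}\label{stage}
{\rm dist}(\mu_t,\mu^{(n)})<1/n,\qquad\max_\al\vt(\al,t)>2\pi-1/n
\end{equation}
at $t=T$. By continuity, \eqref{stage} also holds at some $t_n\in(T-1/n,T)$.

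Choose the later $\ep_j$ summable, smaller than $T-t_n$, and so small that all further corrections together preserve three properties: \eqref{stage} at time $t_n$, the arc-chord condition on $[0,t_n]$, and $z_1'(\al,0)>0$. The sequence $z^j$ converges uniformly on the domain of $z^{n+1}$, which contains a fixed strip for $t\le t_n$. Hence the limit is an analytic solution on $[0,T)$ satisfying \eqref{stage} at each $t_n$. The last assertion of Theorem \ref{main} follows by taking $T$ and $t_0$ in step 2, and $\sum\ep_n$, small. \qed

\section{Tilted fingers}

Here we identify $\R^2$ with $\C$. For a horizontal base line, the solution below is the one in \cite{JS,Howison}. When it is tilted, it can have both stable and unstable arcs, and we need the direction in which particles pass between them.

\begin{lemma}\label{fingers}
For $a_0>0$ and $\cos\theta\ne0$, the curve
$$
z(y,t)=e^{i\theta}\big(y+iF_{a(t)}(y)\big),\qquad a(t)=a_0e^{-t\cos\theta},
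$$
solves \eqref{muskat} for all $t\in\R$. Moreover, $(\pa_t-v[z]\pa_y)\sigma[z]>0$ wherever $\sigma[z]=0$.
\end{lemma}

\begin{proof}
Put $Z=e^{-i\theta}z$ and $W=e^{iZ}$. The equation $\sinh\Im Z=a\cos\Re Z$ becomes $|W+a|^2=1+a^2$. We use the parameter $\psi$ defined by $W+a=\sqrt{1+a^2}\,e^{i\psi}$, and set
$$
b=\frac a{\sqrt{1+a^2}},\qquad q=\frac a{W+a}=be^{-i\psi},\qquad\mbox{so that}\qquad z_\psi=\frac{e^{i\theta}}{1-q}.
$$
Along the curve,
$$
\frac{d\bar Z}{dZ}=\frac{1-q}{1-\bar q}=1+A_++A_-,\qquad
A_+=\frac{aW}{1-aW}=\bar q\,\frac{1-q}{1-\bar q},\qquad A_-=-\frac a{W+a}.
$$
As functions of $Z$, $A_+$ and $A_-$ are holomorphic and decay exponentially above and below the curve, respectively. Since $K(\xi)=(1/\xi+1/\bar\xi)/2\pi$ and $PV\int d\tilde Z/(\tilde Z-Z)=0$, residues give
$$
\overline{BR}=\frac{e^{-2i\theta}}{2\pi}PV\int\frac{(1+A_++A_-)(\tilde Z)}{\tilde Z-Z}\,d\tilde Z=\frac i2e^{-2i\theta}(A_+-A_-).
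$$
That is, $BR=-ie^{i\theta}(\Re q-b^2)z_\psi$. On the other hand, at fixed $\psi$ we have $z_t=i(a_t/a)(q-b^2)z_\psi$. With $a_t/a=-\cos\theta$ we find
$$
BR-z_t=(r-b^2\sin\theta)\,z_\psi,\qquad r=b\sin(\theta+\psi).
$$
This vector is tangential, so the curve has the right normal velocity. In the parameter $y$, both $z_t$ and $\cN(z)$ are real multiples of the transversal vector $ie^{i\theta}$. Therefore they coincide.

The field $\pa_t-v\pa_y$ follows the Birkhoff-Rott velocity, so in the parameter $\psi$ it is $D=\pa_t+(r-b^2\sin\theta)\pa_\psi$. Up to a positive factor, $\sigma$ equals $\Re(1/z_\psi)=\cos\theta-b\cos(\theta+\psi)$. At a zero of this function, $r^2=b^2-\cos^2\theta<\sin^2\theta$. Using $b_t=-b(1-b^2)\cos\theta$, we obtain there
$$
D\,\Re(1/z_\psi)=(1-b^2)\cos^2\theta+r(r-b^2\sin\theta)=b^2\sin\theta\,(\sin\theta-r)>0 . \qedhere
$$
\end{proof}

\section{Inserting the fingers}

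This section proves Theorem \ref{insert}. Let $p(x)$, $\sigma_0(x)$ and $v_0(x)$ be the values of $\pa_\al z^0$, $\sigma[z^0]$ and $v[z^0]$ at $(x,T)$. Fix $0<\ga\le1$ with $\sigma_0\le-7\ga$ on $\supp a$. With $p^\perp=(-p_2,p_1)$, define for $\tau\le0$
$$
U(x,\ze,\tau)=p(x)^\perp\arsinh\Big(a(x)e^{-\sigma_0(x)\tau}\cos\big(\ze+v_0(x)\tau\big)\Big),\qquad z^x=p(x)\ze+U(x,\ze,\tau).
$$
For fixed $x$, Lemma \ref{fingers} and scaling give
\begin{equation}\label{frozen}
U_\tau=\cN(z^x)+v_0U_\ze .
\end{equation}
The amplitudes stay in a compact set. So for small $\delta>0$, the curves $p\ze+sU$ with $0\le s\le1$ are holomorphic and satisfy \eqref{ac} uniformly in $\Sigma=\{|\Im\ze|\le9\delta\}$. There $U$ and its derivatives in $(\ze,\tau)$ are $O(e^{7\ga\tau})$. After one derivative in $x$ they are $O(e^{6\ga\tau})$.

Equation \eqref{muskat} is invariant under the rescaling $f\mapsto\la^{-1}f(\la\ze,T+\la\tau)$. We apply it to $z^0$ and $h^0$ and keep their names. Their derivatives of order $j\ge1$ are now $O(\la^{j-1})$, the period is $\ell=2\pi/\la$, and $\tau$ ranges over $J=[-T/\la,0]$. Put
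$$
m(\tau)=\la+e^{\ga\tau},\qquad h_r=h^0+\delta(r-e^{\ga\tau}),\quad 2\le r\le8,
$$
and let $\Omega_r(\tau)$, $\Gamma_r(\tau)$ be the corresponding domains and contours. The concavity of $-e^{\ga\tau}$ will keep $\dot S$ positive under perturbation. Constants below do not depend on $\la$, $\tau$ or $r$, and $o(\cdot)$ refers to $\la\to0$ with $\delta$ fixed. A holomorphic function is called \emph{real} if it is real on $\R$.

\medskip
1. First, we build an approximate solution. Let $\chi$ be smooth, equal to $1$ on $[-1/2,0]$ and to $0$ on $(-\infty,-1]$. Set $\tilde u=\chi(\sqrt\la\,\tau)\,U(\la\Re\ze,\ze,\tau)$ in $\Sigma$, and $\tilde u=0$ outside. Since $h^0=0$ near the support of $\tilde u$, this function is smooth in $\Omega_8$. Also $\bar\pa\tilde u=O(\la e^{6\ga\tau})$ inside $\Sigma$. The function
$$
u(\ze,\tau)=\tilde u(\ze,\tau)-\frac1\ell\iint_{\Sigma/\ell\Z}\cot\frac{\pi(\ze-\eta)}\ell\ \bar\pa\tilde u(\eta,\tau)\,dA(\eta)
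$$
is therefore periodic, real and holomorphic in $\Omega_8$. It vanishes for $\tau\le-\la^{-1/2}$. Both $u-\tilde u$ and its $\tau$-derivative are $O(\la\log\ell\;e^{6\ga\tau})$.

Fix $\ze\in\Omega_7$ and $\tau\ge-\la^{-1/2}$, and write $x=\la\Re\ze$. For $\eta\in\Omega_8$ with $|\eta-\ze|\le c/\la$ we have
\begin{equation}\label{near}
|u(\eta)-U(x,\eta)|+|u_\tau(\eta)-U_\tau(x,\eta)|\le C\la\big(\log\ell+|\eta-\ze|\big)e^{6\ga\tau}.
\end{equation}
By Cauchy's estimates, the same holds for $\eta$-derivatives in $\Omega_7$. If $a(x)=0$, then $U(x,\cdot)$ vanishes identically. If $a(x)\ne0$, then
\begin{equation}\label{near2}
|\pa_\eta z^0(\eta)-p(x)|+|v[z^0](\eta)-v_0(x)|\le C\la\big(1+|\tau|+|\eta-\ze|\big).
\end{equation}
In particular, the curves $z^0+su$, $0\le s\le1$, satisfy \eqref{ac} uniformly in $\Omega_7$. For large $|\ze-\eta|$ this holds because $u$ is bounded, and otherwise it follows from \eqref{near} and \eqref{near2}.

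The derivative of $\cN$ at $z$ is
\begin{equation}\label{lin}
L_zw=PV\int K(\Delta z)\,\Delta w'\,d\eta+\int\big(\nabla K(\Delta z)\cdot\Delta w\big)\,\Delta z'\,d\eta .
\end{equation}
After an integration by parts, the first integral is $v[z]w'+PV\int(\nabla K(\Delta z)\cdot z'(\eta))\Delta w\,d\eta$. We integrate along the segment from $z$ to $z+u$ and use that $\nabla K$ is homogeneous of degree $-2$. This shows that both $v[z+u]-v[z]$ and $\cN(z+u)-\cN(z)-v[z]u'$ have the form
\begin{equation}\label{form}
PV\int\frac{G\,\Delta u}{(\ze-\eta)^2}\,d\eta .
\end{equation}
The matrix $G$ is a smooth function of $\Delta z/(\ze-\eta)$, $\Delta u/(\ze-\eta)$, and the values of $z'$ and $u'$ at $\ze$ and $\eta$. By \eqref{ac}, these arguments stay in a compact subset of its domain.

For $\ze\in\Omega_6$ we compare \eqref{form} for the pairs $(z^0,u)$ and $(p\ze,U(x,\cdot))$. The integrand has at most a simple pole at $\ze$. So the principal value is the average of the integrals over two paths that avoid $\ze$ by a fixed distance. The region $|\eta-\ze|\ge c/\la$ contributes $O(\la e^{6\ga\tau})$ for each pair. In the remaining region we use \eqref{near} and \eqref{near2}. The two expressions thus differ by $O(\la\log\ell\;e^{6\ga\tau})$, and the same argument applies to their $\tau$-derivatives. Since $v$ and $\cN$ vanish on $p\ze$,
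\begin{equation}\label{vcomp}
v[z^0+u]=v[z^0]+v[z^x]+O(\la\log\ell\;e^{6\ga\tau}).
\end{equation}
In $\Omega_5$, this may be differentiated once in $\ze$ or $\tau$ at fixed $x$. Using \eqref{frozen}, we also find that the error $e_0=\pa_\tau(z^0+u)-\cN(z^0+u)$ is $O(\la\log\ell\;e^{6\ga\tau})$ pointwise. Over one period,
\begin{equation}\label{error}
\|e_0(\tau)\|_{L^2(\Gamma_4)}\le C\la^{1/2}\log\ell\;e^{6\ga\tau}.
\end{equation}

\medskip
2. Second, we check the sign condition for nearby curves. Let $2\le r\le4$ and $z=z^0+u+w$. Here $w$ is periodic, real, holomorphic near $\Omega_r$ and $C^1$ in $\tau$, with
\begin{equation}\label{small}
|\pa_\ze^jw|+|\pa_\ze^jw_\tau|\le\la^{1/4}m^3\quad\mbox{in }\Omega_r,\qquad j\le6 .
\end{equation}
Then $z$ satisfies \eqref{ac}. We can differentiate \eqref{form} by applying $\pa_\ze+\pa_\eta$ to the integrand. It follows that adding $u$ changes $v$ and $\sigma$ by $O(m^3)$, and adding $w$ changes them by $o(m^3)$. The same holds for their derivatives up to order three, at most one of them in $\tau$.

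Besides $\Gamma_r$ we need the contour that will appear in the conclusion. In the original variables, choose a smooth $0\le\omega(x,t)\le1$ vanishing near $\bar I\times\{T\}$. We require $1-\omega$ to be supported where $t>T-\ep$, $h^0$ vanishes locally, and $\sigma[z^0]<0$. Let $\Gamma_*$ be the graph of
$$h_*=h^0+\delta\,\omega(\la\,\cdot\,,T+\la\tau)\,(2-e^{\ga\tau}).$$
We claim that for $\delta$ small, and then $\la$ small, on both $\Gamma_r$ and $\Gamma_*$,
\begin{equation}\label{cross}
\dot S\ge cm\quad\mbox{wherever }|S|\le c .
\end{equation}
We use \eqref{S} at a point $\ze$ of the contour, with $x=\la\Re\ze$.

Suppose $a(x)\ne0$ and $\tau\ge-\la^{-1/2}$. Near $\ze$ the contour is horizontal and within $4\delta$ of the real axis. By \eqref{near}, \eqref{near2} and \eqref{vcomp}, $S$ and $\dot S$ differ by $O(\delta)+o(1)$ from the values at $\Re\ze$ of
$$
\sigma[z^x]\qquad\mbox{and}\qquad\big(\pa_\tau-(v_0+v[z^x])\pa_\ze\big)\sigma[z^x].
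$$
By Lemma \ref{fingers}, the second is positive at the zeros of the first. The parameters lie in a compact set, and at amplitude zero $\sigma[z^x]\le-7\ga$. This gives \eqref{cross}.

At all other points, $u$ and $w$ contribute $o(m)$ to $v$, $\sigma$ and their first derivatives. Let $S^0$ be the function attached to $(z^0,h^0)$. Then $S=S^0+O(\delta)+o(1)$. If $|S|$ and $\delta$ are small, so is $|S^0|$. In that case $\omega=1$ near the point, and $\dot S^0\ge c\la$ by admissibility. The shift of the contour contributes $O(\la m)$ to $\dot S$, except through the term $-h_t$ in \eqref{S}. Hence
$$
\dot S=\dot S^0+\frac{\delta\ga^2e^{\ga\tau}}{1+(h^0_x)^2}+o(m),
$$
and \eqref{cross} follows. We now fix $\delta$.

\medskip
3. Third, we prove a linear solvability result. No initial condition is imposed in it. For a large constant $N$ we define a weight by
$$
\phi(0)=0,\qquad\phi'(\tau)=4\ga\exp\big(N\la\tau+Ne^{\ga\tau}\big).
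$$
For $\la$ small, depending on $N$, we have on $J$
\begin{equation}\label{weight}
\phi''\ge N\ga m\phi',\qquad\phi'\ge\ga m,\qquad C_N^{-1}\le\phi'\le C_N,\qquad C_N^{-1}e^{4\ga\tau}\le e^\phi\le m^3 .
\end{equation}
For the last inequality, note that $\phi'\ge3\ga$ when $|\tau|\le1/(4N\la)$, so that $e^\phi\le\la^3$ at earlier times. In the rest of the paper $x$ denotes the variable on $\R/\ell\Z$.

\begin{lemma}\label{solv}
Let $V,S$ be real functions on $(\R/\ell\Z)\times J$. Let $E(\tau)$ be a measurable family of real-linear operators on $L^2(\R/\ell\Z;\C^2)$. Assume that
$$
|\pa_x^jV|+|\pa_x^jS|\le Bm^j\ \ (j\le3),\qquad|\pa_x^jS_\tau|\le Bm^{j+1}\ \ (j\le2),\qquad\|E\|\le Bm,
$$
and that $\dot S\ge0$ wherever $|S|\le1/B$. If $N\ge N(B,\ga)$ and $\la$ is small, then for each $f\in L^2$ the equation
$$
g_\tau=Vg_x-S\Lambda g+Eg+f
$$
has a distributional solution with $\|e^{-\phi}g\|\le\|e^{-\phi}f/m\|$. The norms are those of $L^2$ in space and time.
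\end{lemma}

\begin{proof}
We use the following commutator bound. If $|\pa_x^ib|\le Cm^i$ for $i\le j+1$, then
\begin{equation}\label{comm}
\|[H,b]\pa_x^j\|_{L^2\to L^2}\le Cm^j,\qquad j=1,2 .
\end{equation}
Up to a constant, the kernel of this operator is $\pa_y^j\frac{b(x)-b(y)}{x-y}$. It is $O(m^{j+1})$ for $|x-y|\le1/m$, and it equals $-b^{(j)}(y)/(x-y)+O(m^{j-1}|x-y|^{-2})$ elsewhere. Schur's test and the uniform bound for truncated Hilbert transforms give \eqref{comm}.

We work with the real inner product. The operator $D=\pa_\tau-V\pa_x-V_x/2$ is skew and $A=(S\Lambda+\Lambda S)/2$ is symmetric. By \eqref{comm}, the adjoint of $\mathcal P=\pa_\tau-V\pa_x+S\Lambda-E$ is $-D+A+O(m)$. Moreover,
$$
[D,\Lambda]=V_x\Lambda+[H,V]\pa_x^2+[H,V_x]\pa_x-\tfrac12[V_x,\Lambda]=V_x\Lambda+O(m^2).
$$
Let $\chi_0\ge0$ be a cutoff supported in $[-1/B,1/B]$ and equal to $1$ near $0$. Put $\nu=\chi_0(S)\dot S\ge0$. Then
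$$
[D,S\Lambda]=(\dot S+SV_x)\Lambda+O(m^2)=\nu\Lambda+\nu_1A+O(m^2)
$$
for a function $\nu_1=O(m)$. From $|\nu|\le Cm$ and $|\nu_{xx}|\le Cm^3$ we get $|\Lambda\nu|\le Cm^2$.

Let $Y$ be smooth and compactly supported in the interior of $J$. The pointwise inequality $2\Re(\bar Y\cdot\Lambda Y)\ge\Lambda|Y|^2$ of \cite{CC} gives $\langle\nu\Lambda Y,Y\rangle\ge-C\|mY\|^2$. Therefore
\begin{align*}
\|(-D+A+\phi')Y\|^2&=\|DY\|^2+\|(A+\phi')Y\|^2+\langle([D,S\Lambda]+\phi'')Y,Y\rangle\\
&\ge\int_J\big(\phi''-Cm\phi'-Cm^2\big)\|Y(\tau)\|_{L^2}^2\,d\tau .
\end{align*}
Here we wrote $\nu_1A=\nu_1(A+\phi')-\nu_1\phi'$ and used the Cauchy-Schwarz inequality. For $N$ large, \eqref{weight} lets us absorb the $O(m)$ terms in $\mathcal P^*$. We obtain $\|me^\phi Y\|\le\|e^\phi\mathcal P^*Y\|$ for all such $Y$, and the Hahn-Banach theorem gives the solution.
\end{proof}

4. Fourth, we solve the linearized Muskat equation. Let $z$ and $r$ be as in step 2. Let $f$ be periodic, real, holomorphic inside $\Omega_r$ and continuous up to the boundary. We claim that there is a real holomorphic periodic $w$ in the interior of $\Omega_r$, with mean zero, such that $w_\tau-L_zw-f$ depends on $\tau$ only and
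\begin{equation}\label{linest}
\|e^{-\phi}w\|_{L^2(J;L^2(\Gamma_r))}\le C\|e^{-\phi}f/m\|_{L^2(J;L^2(\Gamma_r))}.
\end{equation}

We begin with the structure of $L_z$. Let $\cH f(\ze)=\frac1\pi PV\int_{\Gamma_r}f(\eta)\,d\eta/(\ze-\eta)$. Then
\begin{equation}\label{struct}
L_zw=vw'-\sigma\cH w'+E_0w,\qquad\|E_0\|_{L^2(\Gamma_r)\to L^2(\Gamma_r)}\le Cm .
\end{equation}
This follows from \eqref{ac} and the bounds $|z''|\le Cm$, $|z'''|\le Cm^2$. In the first integral of \eqref{lin}, the kernel $K(\Delta z)-\sigma(\ze)/(\pi(\ze-\eta))$ has $\eta$-derivative bounded by $C\min(m^2,|\ze-\eta|^{-2})$. We integrate by parts and apply Schur's test. In the second integral, the kernel $\Delta z'\otimes\nabla K(\Delta z)$ is $O(|\ze-\eta|^{-2})$. For $|\ze-\eta|\le1/m$ it equals $M(\ze)/(\ze-\eta)+O(m^2)$ with $|M|\le Cm$. The singular part is a truncated Hilbert transform up to a bounded operator. This proves \eqref{struct}.

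Next, split a periodic holomorphic function by the sign of its frequencies on $\R$, as $f=f^-+f^0+f^+$. Then $f^-$ is holomorphic below $\Gamma_r$, $f^+$ is holomorphic above the reflected contour, and $\cH f=if^--if^+$. If $f$ is real, then $f^+(\ze)=\overline{f^-(\bar\ze)}$.

Let $\Phi(\cdot,\tau)$ be the conformal map of the lower half plane onto the region below $\Gamma_r(\tau)$ for which $\Phi(x)-x$ is periodic, with a purely imaginary limit at $-i\infty$. It is the rescaling of a fixed map, smooth up to the boundary and in time, plus $i\delta(r-e^{\ga\tau})$. Thus it differs from the graph parameterization by a change of variable whose derivatives of order $j$ are $O(\la^{j-1})$. Such a change multiplies $\dot S$ by a factor comparable to one and adds $O(\la|S|)$. By step 2, the functions $V,S$ defined by \eqref{VS} with this $\Phi$ satisfy the hypotheses of Lemma \ref{solv}. The constant $B$ does not depend on $\la$, $N$ or $z$.

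Our unknown is $g=w^-\circ\Phi$. It lies in the range of the projection $P$ onto negative frequencies, and it determines $w$. Carleson's embedding theorem \cite[Chapter II]{Garnett} bounds the $L^2$ norm of $w^-$ on any uniformly Lipschitz graph below $\Gamma_r$ by $C\|g\|_{L^2}$. The constant is scale invariant. In particular, $g^+=w^+\circ\Phi$ satisfies $\|g^+\|_{L^2}\le C\|g\|_{L^2}$.

Let $\Pi$ be the Cauchy projection in the parameter $x$, so that $\Pi(f\circ\Phi)=f^-\circ\Phi$. Before rescaling, $\Pi-P$ has a fixed smooth kernel. Hence $\|\Pi\|\le C$ and $\|(\Pi-P)\pa_x\|\le C\la$. For smooth $g$, \eqref{struct} gives
$$
(L_zw)^-\circ\Phi=\Pi\Big[\frac{v-i\sigma}{\Phi_x}\,g_x\Big]+\Pi\Big[\frac{v+i\sigma}{\Phi_x}\,g^+_x\Big]+\Pi\big[(E_0w)\circ\Phi\big].
$$
Since $\Pi(g^+_x/\Phi_x)=0$, the middle term is a commutator. It is $O(m\|g\|_{L^2})$ by \eqref{comm}. Also, $(\Phi_\tau/\Phi_x)g_x$ has only negative frequencies, and $ig_x=\Lambda g$. We conclude that
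\begin{equation}\label{red}
(L_zw)^-\circ\Phi+\frac{\Phi_\tau}{\Phi_x}g_x=P(Vg_x-S\Lambda g)+E_1g,\qquad E_1=PE_1,\quad\|E_1\|\le Cm .
\end{equation}
By density, this holds in the open lower half plane for every $g$ in the range of $P$.

Now apply Lemma \ref{solv} with source $f^-\circ\Phi$ and with
$$E=E_1P-P(V\pa_x-S\Lambda)(1-P),$$
which is $O(m)$ by \eqref{comm}. Let $g$ be $P$ applied to the solution. Then
$$g_\tau=P(Vg_x-S\Lambda g)+E_1g+f^-\circ\Phi .$$
By \eqref{red} and the chain rule, $(w_\tau-L_zw-f)^-=0$. The positive frequencies vanish too, because this expression is real. The claim is proved, and we fix $N$.

\medskip
5. Fifth, we correct the error by Newton's method. Let $r_n=3+2^{-n}$ and $z^{(0)}=z^0+u$. Given $z^{(n)}$ and $e_n$, let $w_n$ be given by step 4 with $z=z^{(n)}$, $r=r_n$ and $f=-e_n$. Put
$$
z^{(n+1)}=z^{(n)}+w_n,\qquad e_{n+1}=\cN(z^{(n)})+L_{z^{(n)}}w_n-\cN(z^{(n+1)}).
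$$
By induction, $\pa_\tau z^{(n)}-\cN(z^{(n)})-e_n$ depends on $\tau$ only. Define
$$
\ep_n=\sup_{\tau\in J}e^{-3\phi/2}\|e_n\|_{L^2(\Gamma_{r_n})}.
$$
By \eqref{error} and \eqref{weight}, $\ep_0\le C\la^{1/2}\log\ell$.

The function $e^{\phi/2}/m\le e^{\phi/6}$ is bounded in $L^2(J)$, so the right side of \eqref{linest} is at most $C\ep_n$. Cauchy's estimates bound the $\ze$-derivatives of $w_n$ on lower contours, at the cost of a power of $2^n$. The equation for $w_n$ then bounds $\pa_\tau w_n$ in $L^2$, and Sobolev's inequality in $\tau$ gives bounds on $w_n$ that are uniform in time. Using the equation and Cauchy's estimates once more, we get
\begin{equation}\label{wn}
\|\pa_\ze^jw_n\|_{L^2(\Gamma_{r_{n+1}})}+\sup_{\Omega_{r_{n+1}}}\big(|\pa_\ze^jw_n|+|\pa_\ze^j\pa_\tau w_n|\big)\le C^{n+1}\ep_ne^{\phi},\qquad j\le6 .
\end{equation}

By Taylor's formula, the integrand of $e_{n+1}$ is bounded by
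$$C\|w_n\|_{C^2}\,|\Delta w_n|\,\min\big(|\ze-\eta|^{-1},|\ze-\eta|^{-2}\big).$$
So $\|e_{n+1}\|_{L^2}\le C\|w_n\|_{C^2}\|w_n\|_{H^1}$ on $\Gamma_{r_{n+1}}$, and therefore
$$\ep_{n+1}\le C^{n+1}\ep_n^2 .$$
For small $\la$, the right sides of \eqref{wn} add up to at most $C\ep_0e^\phi\le\la^{1/4}m^3$. Thus \eqref{small} holds at every stage, and the iteration converges in $\Omega_3$.

The limit $z=z^0+u+w$ satisfies $z_\tau-\cN(z)=c(\tau)$, with $c(\tau)\in\R^2$ and $|c|\le Ce^\phi$. Subtracting $\int_{-T/\la}^\tau c=O(e^\phi)$ from $z$ gives an exact solution. By the equation, it is smooth in time in the interior of $\Omega_3$.

Finally, undo the rescaling. Let $z^\la$ be this solution, and let $h^\la$ come from $h_*$. The differences $z^\la-z^0$ are $O(\la)$ on $\Omega^0(t)$. For $t\le T-\ep$ they are $O(e^{-c/\la})$ on $\R$, together with each $\al$-derivative, so the initial curve is still a graph. With \eqref{cross} on $\Gamma_*$, this shows that $(z^\la,h^\la,I)$ is admissible. The stated properties of $h^\la$ follow from the choice of $\omega$. Uniformly for real $\al$ and $0\le t\le T$,
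$$
\pa_\al z^\la(\al,t)=\pa_\al z^0(\al,t)+U_\ze\Big(\al,\frac\al\la,\frac{t-T}\la\Big)+o(1).
$$
At $t=T$ this gives \eqref{angle}, with the branch of the angle fixed by continuity in $t$. This proves Theorem \ref{insert}. \qed

\end{document}
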